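\documentclass[aps,prd,reprint,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\nn}{\nonumber}
\newcommand{\Vp}{|\bm V_{\parallel}|}
\newcommand{\ten}[1]{{\times}10^{#1}}

\begin{document}

\title{Recovering Ultralight Dark Matter Signals in Space-Based Laser Interferometers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ultralight dark matter (ULDM) accelerates the identical test masses of LISA or Taiji almost equally, so its signal after time-delay interferometry is suppressed by $(2\pi fL)^2$. A local readout of a test mass against its spacecraft was recently projected to avoid this loss. We prove that, for any linear drag-free controller, this readout is limited by the force noise on the spacecraft, which weakens the projection by a factor of about $8\times10^3$ at 1~mHz. We then recover the signal in the long arms. When each spacecraft carries test masses of two materials in cyclic order, the standard $A$ and $E$ channels acquire an unsuppressed response. We derive the optimal signal-to-noise ratio in closed form at all frequencies, and show that the cyclic order is optimal at low frequency for every triangle. For the same charge contrast and instrumental noise, it surpasses even the uncorrected single-channel local projection for all $f\le1/4L$. With acceleration noise scaled by density, the reach of LISA in the photon coupling $d_e$ at 1~mHz improves on the best attainable earlier channel by a factor of 24 with tungsten and 170 with copper. We also show that the clock signal, which is absent from the calibrated Michelson channel, survives in the sum of the sideband readouts. This improves the reach in $d_e$ by a factor of 23 at 0.1~mHz with no change of hardware.
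\end{abstract}

\maketitle

\section{Introduction}

Dark matter may be a bosonic field so light that it oscillates coherently over the whole Solar System~\cite{Hui}. If such ultralight dark matter (ULDM) couples to ordinary matter, it modulates the frequencies of material oscillators and pushes on bodies with a strength that depends on their composition~\cite{DD,Arvanitaki,Graham}. The first effect has been sought with atomic, cavity and quartz references~\cite{Campbell,Filzinger}. The second motivates differential accelerometers~\cite{Graham,OhPaik} and the auxiliary channels of KAGRA, whose mirrors are made of different materials~\cite{Michimura}.

Space-based gravitational-wave detectors (SGWDs) have very quiet test masses (TMs), but all of them are made of one alloy. Their response to ULDM after time-delay interferometry (TDI)~\cite{TDI} has been computed for many channels~\cite{Morisaki,Yu,Gue,TangW}. It is small at low frequency, because a common acceleration leaves the arm lengths unchanged. Hu \emph{et al.}\ showed that the oscillation of the TM size is also largely projected out~\cite{Hu}. They remark that unlike TMs would add a term proportional to the charge difference, but do not pursue this case. Outside TDI, Hall and Aggarwal proposed to compare the laser reference cavity with the arms~\cite{Hall}.

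Jiang and Tang recently followed several instrumental effects through the data processing~\cite{JT}. They found that laser and clock modulations are eliminated along with the corresponding noises. They also studied the motion $\xi$ of a TM relative to its optical bench, a channel considered earlier for dark photons by Frerick \emph{et al.}~\cite{Frerick}, and projected a sensitivity to the photon coupling\footnote{It is called the dilaton--electron coupling in Ref.~\cite{JT}.} $d_e$ three orders of magnitude beyond the Michelson channel. That projection combines the signal of an uncontrolled spacecraft with the noise of a controlled one. Whether an SGWD can really reach such a sensitivity is therefore open.

In this work we show that the local readout cannot reach it and that the long arms can. First, we bound the information in all local readouts for an arbitrary linear controller, Eq.~\eqref{eq:bound}. Second, we solve a constellation with two TM materials exactly, Eq.~\eqref{eq:main}, and determine the best placement of the materials. This is our main result. The use of unlike materials is an old idea~\cite{Graham,Michimura}. What we add is that, with a cyclic placement, the removal of laser noise costs essentially none of the composition-dependent signal. Third, we recover the clock signal from data that LISA already plans to record, Eq.~\eqref{eq:clock}.

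Section~\ref{sec:theory} specifies the field and Sec.~\ref{sec:meas} the measurements. Section~\ref{sec:effects} lists the effects on each instrument. Section~\ref{sec:tdi} derives the observables and their sensitivities. Section~\ref{sec:disc} treats general constellations and the limits of our model, and Sec.~\ref{sec:concl} concludes. Two appendices contain the proofs of the bounds. We set $\hbar=c=1$.

\section{Theoretical Framework}\label{sec:theory}

We use the linear dilaton couplings of Ref.~\cite{DD}. A dimensionless field $\varphi$ changes $\alpha$, $m_e$, the mean light-quark mass $\hat m$ and $\Lambda_{\rm QCD}$ by the fractions $d_e\varphi$, $d_{m_e}\varphi$, $d_{\hat m}\varphi$ and $d_g\varphi$. Within a coherence time we take
\begin{equation}
\varphi=\varphi_0e^{i(\omega t-\bm k\cdot\bm x)},\qquad
\varphi_0=\frac{\sqrt{8\pi G\rho_{\rm DM}}}{\omega},
\end{equation}
where $\omega=2\pi f$ is the ULDM mass, $|\bm k|=\omega v$, $v=10^{-3}$ and $\rho_{\rm DM}=0.3~{\rm GeV/cm^3}$.

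The mass of a body changes by the fraction $q\varphi$. Keeping the dominant charges, as in Ref.~\cite{JT},
\begin{equation}
q=d_g+(d_{\hat m}-d_g)Q_{\hat m}+d_eQ_e .
\end{equation}
For atomic number $Z$ and mass number $A$~\cite{DD},
\begin{align}
Q_{\hat m}={}&0.093-\frac{0.036}{A^{1/3}}-0.020\frac{(A-2Z)^2}{A^2}\nn\\
&-1.4\times10^{-4}\frac{Z(Z-1)}{A^{4/3}},\label{eq:Qm}\\
Q_e={}&\Bigl[-1.4+8.2\frac ZA+7.7\frac{Z(Z-1)}{A^{4/3}}\Bigr]\times10^{-4}.\label{eq:Qe}
\end{align}
The equation of motion $\ddot{\bm x}=-q\nabla\varphi$ gives the body a velocity $q\bm V$, where
\begin{equation}\label{eq:V}
\bm V=\varphi\,\bm k/\omega,\qquad \omega|\bm V|=2.84\times10^{-10}~{\rm m\,s^{-2}} .
\end{equation}

As in the forecasts of Ref.~\cite{JT}, the constellation is static and the field is uniform across it. We write $\bm V_\parallel$ for the part of $\bm V$ in the detector plane. An average over directions gives $\langle\Vp^2\rangle=2|\bm V|^2/3$.

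\section{Measurements of SGWDs}\label{sec:meas}

All readouts below are complex amplitudes at frequency $\omega$, in units of fractional frequency. Let $\bm n_{rs}$ point from spacecraft $r$ to spacecraft $s$. Let $w_{rs}$ be the velocity along $\bm n_{rs}$ of the TM in $r$ that faces $s$. For arm length $L$ we define
\begin{equation}
u=\omega L,\quad z=e^{-iu},\quad C=\cos\frac u2,\quad S=\sin\frac u2 .
\end{equation}
The arms are equal unless stated otherwise.

After the standard preprocessing and clock calibration~\cite{TDI,HB,JT}, there are three kinds of readout:
\begin{align}
\eta_{rs}&=zp_s-p_r+w_{rs}+zw_{sr}+n_{rs},\label{eq:eta}\\
\xi_{rs}&=w_{rs}-\bm n_{rs}\cdot\bm U_r+n^\xi_{rs},\label{eq:xi}\\
\beta_{rs}&=zy_s-y_r+n^\beta_{rs}.\label{eq:beta}
\end{align}
The long-arm measurement $\eta_{rs}$ contains the laser fluctuations $p_r$. The local measurement $\xi_{rs}$ contains the spacecraft velocity $\bm U_r$, which has been removed from $\eta_{rs}$. The difference $\beta_{rs}$ of sideband and carrier contains the clock fluctuations $y_r$. Path fluctuations are negligible in $\beta_{rs}$.

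We denote one-sided noise spectra by $N$. Each TM has independent velocity noise, with spectrum $N_{\rm acc}$ in the baseline design. The $n_{rs}$ are independent of each other and of the TM noise, with spectrum $N_o$. The clocks and the $n^\beta_{rs}$ are mutually independent, with spectra $N_y$ and $N_\beta$. The local readout noise $n^\xi_{rs}$ is independent between benches, but may be correlated with the $n_{rs}$.

A linear observable with signal amplitude $h$ and noise spectrum $N$, observed for a time $T$, has signal-to-noise ratio $\rho$ given by $\rho^2=T|h|^2/N$. This $\rho^2$ is the quantity called SNR in Ref.~\cite{JT}. Suppose a data vector has signal $\bm h$, noise covariance $\mathsf N$ and laser term $\mathsf B\bm p$. The best observable free of laser noise then has
\begin{equation}\label{eq:opt}
\rho_{\rm TDI}^2=T\min_{\bm p}\,(\bm h-\mathsf B\bm p)^\dagger\mathsf N^{-1}(\bm h-\mathsf B\bm p).
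\end{equation}
Indeed, after whitening, the allowed weight vectors are those orthogonal to the range of $\mathsf B$, and the best one is the projection of the signal on that subspace. This is the construction of Ref.~\cite{Vallisneri}. In particular, $\rho_{\rm TDI}$ is a seminorm of $\bm h$.

\section{Individual Effects}\label{sec:effects}

\subsection{Motion of the TMs}

Each TM falls freely along its own link. If its charge is $q_{rs}$, its signal is
\begin{equation}\label{eq:w}
w_{rs}=q_{rs}\,\bm n_{rs}\cdot\bm V .
\end{equation}
This holds also when the two TMs in one spacecraft differ. The spacecraft can follow both along their nonparallel axes, and the suspension force on each TM is transverse to its link.

\subsection{Motion of the spacecraft}

The spacecraft does not fall freely. Its velocity in the detector plane is
\begin{equation}\label{eq:U}
\bm U_r=q_{\rm sc}\bm V_\parallel+\bm\nu_r+\bm H_r .
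\end{equation}
Here $q_{\rm sc}$ is its mean charge, and $\bm H_r$ is the velocity produced by the commanded thrust. The term $\bm\nu_r$ comes from thruster noise and external forces. It is independent between spacecraft and of all other noises, with spectrum $N_{\rm sc}$ per axis. We allow $\bm H_r$ to be any linear function of the readouts that gives a stable loop.

The thrusters of LISA Pathfinder each had a noise of about $0.17~\mu{\rm N}/\sqrt{\rm Hz}$~\cite{LPFthr}. We adopt $0.1~\mu{\rm N}/\sqrt{\rm Hz}$ per axis on a 2000~kg spacecraft, so that
\begin{equation}\label{eq:Nsc}
\omega\sqrt{N_{\rm sc}}=5\times10^{-11}~{\rm m\,s^{-2}}/\sqrt{\rm Hz}.
\end{equation}
The 450~kg spacecraft modeled in Ref.~\cite{JT} would be noisier.

\subsection{Laser and clock frequencies}

A laser locked to a solid cavity carries the signal $p_r=(d_e+d_{m_e})\varphi$~\cite{Hall}. A quartz clock carries~\cite{Campbell,JT}
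\begin{equation}\label{eq:K}
y_r=K\varphi,\qquad K=2d_e+\tfrac32d_{m_e}-\tfrac12d_g .
\end{equation}
Both signals are common to the three spacecraft.

\section{Physical Effects after TDI}\label{sec:tdi}

\subsection{Limit on the local observable}

We first take identical TMs of charge $q$. Adding back the commanded thrust, as is done for commanded forces in the Pathfinder analysis~\cite{LPFdg}, gives
\begin{align}
\xi^\circ_{rs}&\equiv\xi_{rs}+\bm n_{rs}\cdot\bm H_r\nn\\
&=w_{rs}-\bm n_{rs}\cdot(q_{\rm sc}\bm V+\bm\nu_r)+n^\xi_{rs}.\label{eq:xi0}
\end{align}
For a single-axis loop of gain $g$, we have $\bm n_{rs}\cdot\bm H_r=g\,\xi_{rs}$ and hence
\begin{equation}\label{eq:loop}
\xi_{rs}=\frac{\xi^\circ_{rs}}{1+g}.
\end{equation}
The loop suppresses the ULDM signal and the force noise by the same factor.

Reference~\cite{JT} uses the unsuppressed signal together with a bench noise $\omega\sqrt{N_\Delta}=5\times10^{-15}~{\rm m\,s^{-2}}/\sqrt{\rm Hz}$. After averaging over directions, its projection is
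\begin{equation}\label{eq:proj}
\rho^2_{\rm proj}=\frac{T(q-q_{\rm sc})^2|\bm V|^2}{3P_n},\quad P_n=N_{\rm acc}+N_o+N_\Delta .
\end{equation}
However, $N_\Delta$ is the residual motion of Pathfinder with its loop closed~\cite{LPFstab}. By Eqs.~\eqref{eq:xi0} and \eqref{eq:loop}, it must be replaced by $N_{\rm sc}$. At 1~mHz this lowers $\rho$ by a factor of about $8\times10^3$. The same in-loop spectra are used in Ref.~\cite{Frerick}, so Eq.~\eqref{eq:loop} is relevant there too.

A better controller or a joint analysis cannot undo this loss. Appendix~\ref{app:local} proves that every laser-noise-free linear combination of the $\eta_{rs}$, the $\xi_{rs}$ and the thrust commands satisfies
\begin{equation}\label{eq:bound}
\rho^2\le\rho_{\rm TDI}^2+(\rho_{\rm sc}+\epsilon\rho_{\rm TDI})^2 ,
\end{equation}
where $\rho_{\rm TDI}$ is the optimum for the $\eta_{rs}$ alone and
\begin{equation}\label{eq:rhosc}
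\rho_{\rm sc}^2=\frac{3T(q-q_{\rm sc})^2\Vp^2}{N_{\rm sc}},\qquad
\epsilon^2=\frac{2N_{\rm loc}}{N_{\rm sc}} .
\end{equation}
Here $N_{\rm loc}$ is the sum of $N_{\rm acc}$ and the spectrum of $n^\xi$. For $N_{\rm loc}\le N_{\rm acc}+N_o$, LISA has $\epsilon<2\times10^{-3}$ between 0.1 and 10~mHz. Thus the six local readouts together add only about $\rho_{\rm sc}$, in quadrature.

\subsection{Constellation with two materials}

The second body must be as quiet as a TM, so we let it be a TM. Give each spacecraft one TM of material $a$ and one of material $b$, in cyclic order:
\begin{equation}\label{eq:cyc}
q_{12}=q_{23}=q_{31}=q_a,\qquad q_{21}=q_{32}=q_{13}=q_b .
\end{equation}
Every arm then joins unlike materials, while the three spacecraft remain identical. Let the TM noise spectra be $N_a$ and $N_b$, and put
\begin{equation}
\Delta q=q_a-q_b,\qquad \bar q=(q_a+q_b)/2 .
\end{equation}

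For the arm joining $r$ and $s$, we replace the two links by
\begin{align}
\mathcal P&=\tfrac12e^{iu/2}(\eta_{rs}+\eta_{sr})\nn\\
&=-iS(p_r+p_s)+C(w_{rs}+w_{sr})+n^{\mathcal P},\label{eq:P}\\
\mathcal M&=\tfrac12e^{iu/2}(\eta_{rs}-\eta_{sr})\nn\\
&=C(p_s-p_r)+iS(w_{rs}-w_{sr})+n^{\mathcal M}.\label{eq:M}
\end{align}
The noises $n^{\mathcal P}$ and $n^{\mathcal M}$ are uncorrelated, each with spectrum $N_o/2$.

Label the arms by $j$, with $(r,s)=(j,j+1)$ modulo 3. Write $w^+_j=w_{j,j+1}$, $w^-_j=w_{j+1,j}$ and $V_j=\bm n_{j,j+1}\cdot\bm V$. The signal is $w^+_j=q_aV_j$ and $w^-_j=-q_bV_j$. For an equilateral triangle,
\begin{equation}\label{eq:sumV}
\sum_jV_j=0,\qquad\sum_j|V_j|^2=\tfrac32\Vp^2 .
\end{equation}

Now expand every variable as $x_j=3^{-1/2}\sum_\theta x_\theta e^{ij\theta}$ with $\theta=0,\pm2\pi/3$. By the threefold symmetry, different modes have uncorrelated noise and separate laser variables. Equation~\eqref{eq:opt} therefore splits into a sum over modes. The mode $\theta=0$ has no signal, by Eq.~\eqref{eq:sumV}.

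In the modes $\theta=\pm2\pi/3$, the laser term of $(\mathcal P,\mathcal M)$ is
\begin{equation}
ie^{i\theta/2}p_\theta\,\bigl(-S,\ \pm\sqrt3\,C\bigr).
\end{equation}
The vector in parentheses never vanishes. Each of these modes thus has exactly one laser-noise-free observable, up to normalization:
\begin{align}
F_\pm={}&\sqrt3\,C\,\mathcal P_\theta\pm S\,\mathcal M_\theta\nn\\
={}&(\sqrt3C^2\pm iS^2)\,w^+_\theta+(\sqrt3C^2\mp iS^2)\,w^-_\theta\nn\\
&+\sqrt3\,C\,n^{\mathcal P}_\theta\pm S\,n^{\mathcal M}_\theta .
\end{align}
Its signal is $(\sqrt3C^2\Delta q\pm2iS^2\bar q)V_\theta$, and its noise spectrum is
\begin{equation}\label{eq:calN}
\mathcal N=(3C^4+S^4)(N_a+N_b)+\tfrac12(3C^2+S^2)N_o .
\end{equation}
Summing the two modes with Eq.~\eqref{eq:sumV}, we obtain
\begin{equation}\label{eq:main}
\boxed{\;\rho^2_{\rm TDI}=\frac{3T\Vp^2}{2}\,\frac{3C^4\Delta q^2+4S^4\bar q^{\,2}}{\mathcal N}\;}
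\end{equation}
This is the optimum over all laser-noise-free combinations of the six links, at every frequency.

No new data processing is needed. The modes $\theta=\pm2\pi/3$ of the Michelson variables $X,Y,Z$ are free of laser noise, so away from their nulls $z^2=1$ they are proportional to $F_\pm$. They span the same space as the usual $A$ and $E$ channels~\cite{Prince}. As a check, for $N_a=N_b=N_{\rm acc}$ we have
\begin{equation}
2\mathcal N=(2+\cos u)N_o+2(3+2\cos u+\cos2u)N_{\rm acc},
\end{equation}
which is the known $A,E$ noise apart from its overall transfer factor~\cite{Gue}.

Write Eq.~\eqref{eq:main} as $\rho_\Delta^2+\rho_0^2$, where $\rho_\Delta\propto|\Delta q|$ and $\rho_0\propto|\bar q|$. There is no cross term, so the contrast never cancels the usual signal. Relative to identical TMs with charge $\bar q$ and the same noise, the coupling sensitivity improves by
\begin{equation}\label{eq:gain}
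\sqrt{1+\frac34\frac{\Delta q^2}{\bar q^{\,2}}\cot^4\frac u2}
\ \simeq\ \frac{2\sqrt3}{u^2}\left|\frac{\Delta q}{\bar q}\right| ,
\end{equation}
where the last form holds at low frequency. A contrast of only $3\%$ gives LISA a factor of about 40 at 1~mHz. The response to gravitational waves does not involve the charges and is unchanged.

Two further statements hold for $N_a=N_b=N_{\rm acc}$ and $f\le1/4L$, that is, for $t\equiv\tan(u/2)\le1$. In this case
\begin{align}
\rho_\Delta^2&=\frac{3T\Vp^2\Delta q^2}{2\mathcal D},\label{eq:rhoD}\\
\mathcal D&=2N_{\rm acc}\Bigl(1+\frac{t^4}3\Bigr)+\frac{N_o}2(1+t^2)\Bigl(1+\frac{t^2}3\Bigr).\nn
\end{align}

First, the cyclic order is close to the best possible. Appendix~\ref{app:opt} shows that any six charges between $q_a$ and $q_b$ give
\begin{equation}\label{eq:near}
\rho_{\rm TDI}\le\rho_0+\sqrt{1+t^2/3}\;\rho_\Delta .
\end{equation}
For LISA the square root is $1.0001$ at 1~mHz and $1.012$ at 10~mHz. The second term bounds the composition-dependent signal even for noiseless lasers.

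Second, the result surpasses Eq.~\eqref{eq:proj} itself. Take the same contrast, $\Delta q=q-q_{\rm sc}$. For $t\le1$ we have $\mathcal D\le\frac83N_{\rm acc}+\frac43N_o\le\frac83P_n$, so
\begin{equation}\label{eq:beat}
\frac{\langle\rho_{\rm TDI}^2\rangle}{\rho^2_{\rm proj}}\ge\frac{3P_n}{\mathcal D}\ge\frac98 .
\end{equation}
With the LISA spectra given below, $3P_n/\mathcal D$ is 1.8, 5.2 and 5.4 at 0.1, 1 and 10~mHz. Reference~\cite{JT} also suggests a sum of six local channels, which would multiply $\rho_{\rm proj}^2$ by six. At 1~mHz we reach $87\%$ of that unattainable value. The local readouts actually give $\rho_{\rm sc}$, which is smaller than $\rho_\Delta$ there by a factor of $7\times10^3$.

\subsection{Signal of the clocks}

Clock calibration removes Eq.~\eqref{eq:K} from the Michelson channel~\cite{JT}. The signal nevertheless remains in the calibration data. Summing the six sideband readouts gives
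\begin{equation}
\mathcal R=\sum_{r\ne s}\beta_{rs}=2(z-1)\sum_ry_r+\sum_{r\ne s}n^\beta_{rs}.
\end{equation}
This compares the clocks with the light travel time. It is the counterpart for the onboard clocks of the cavity method of Ref.~\cite{Hall} and of the delayed comparisons of Ref.~\cite{Filzinger}.

The signal power in $\mathcal R$ is $144S^2K^2\varphi_0^2$, and the noise is $48S^2N_y+6N_\beta$. Hence
\begin{equation}\label{eq:clock}
\rho_{\rm clk}^2=\frac{TK^2\varphi_0^2}{N_y/3+N_\beta/(24S^2)} .
\end{equation}
No other combination of the $\beta_{rs}$ does better. To see this, apply Eqs.~\eqref{eq:P} and \eqref{eq:M} with $p\to y$ and $w=0$. The $\theta=0$ mode of $\mathcal P$, which is proportional to $\mathcal R$, is the only one with signal, and its noise is uncorrelated with the other five. Unequal arms change the weights of the three clocks but require no cancellation.

Equation~\eqref{eq:clock} contains neither the velocity $v$ nor the small charge $Q_e$. We use the LISA clock model $N_y=4\times10^{-27}/f$ of Ref.~\cite{HB}, in which noise of the modulation chain can also be counted. Write $N_\beta=\omega^2N_t$ in terms of a timing noise. For $u\ll1$ the readout term is negligible if $\sqrt{N_t}\ll L\sqrt{2N_y}$, which is $7\times10^{-11}~{\rm s}/\sqrt{\rm Hz}$ at 0.1~mHz. A phase noise of $10^{-4}~{\rm cycles}/\sqrt{\rm Hz}$ on the 2.4~GHz sideband corresponds to $4\times10^{-14}~{\rm s}/\sqrt{\rm Hz}$, so we drop this term.

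\subsection{Sensitivities}

\begin{table*}
\caption{Couplings that give $\rho=1$ for LISA in one year, with one coupling nonzero at a time and $\rho^2$ averaged over directions. All rows use the same field and baseline noise. The last row is the single-channel formula of Ref.~\cite{JT}, which Eq.~\eqref{eq:bound} shows to be unattainable.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
&\multicolumn{3}{c}{$d_e$}&\multicolumn{3}{c}{$d_g$}\\
Observable&0.1 mHz&1 mHz&10 mHz&0.1 mHz&1 mHz&10 mHz\\
\hline
$A,E$ with identical TMs&$0.32$&$9.0\ten{-4}$&$7.8\ten{-5}$&$1.5\ten{-3}$&$4.2\ten{-6}$&$3.7\ten{-7}$\\
One cavity~\cite{Hall}&$5.0\ten{-3}$&$5.2\ten{-4}$&$1.3\ten{-3}$&--&--&--\\
Six local readouts, Eq.~\eqref{eq:rhosc}&$8.2\ten{-3}$&$8.2\ten{-3}$&$8.2\ten{-3}$&$4.6\ten{-3}$&$4.6\ten{-3}$&$4.6\ten{-3}$\\
\hline
Clocks, Eq.~\eqref{eq:clock}&$2.2\ten{-4}$&$6.8\ten{-4}$&$2.2\ten{-3}$&$8.6\ten{-4}$&$2.7\ten{-3}$&$8.6\ten{-3}$\\
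AuPt/W, scaled noise&$7.8\ten{-5}$&$2.2\ten{-5}$&$7.4\ten{-5}$&$1.3\ten{-4}$&$4.2\ten{-6}$&$3.7\ten{-7}$\\
AuPt/Cu, scaled noise&$1.2\ten{-5}$&$3.1\ten{-6}$&$1.8\ten{-5}$&$1.0\ten{-5}$&$2.5\ten{-6}$&$3.8\ten{-7}$\\
AuPt/Be, equal noise&$3.1\ten{-6}$&$8.5\ten{-7}$&$7.8\ten{-6}$&$1.1\ten{-6}$&$3.1\ten{-7}$&$3.6\ten{-7}$\\
\hline
Uncorrected $\xi$, Eq.~\eqref{eq:proj}&$5.4\ten{-6}$&$2.6\ten{-6}$&$2.4\ten{-5}$&$3.1\ten{-6}$&$1.5\ten{-6}$&$1.4\ten{-5}$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

We evaluate these formulas for LISA, with $L=2.5\times10^9$~m and $T=1$~yr. This $T$ is shorter than the coherence time $1/(fv^2)$ at all frequencies considered. The noise spectra are~\cite{Babak}
\begin{align}
\omega^2N_{\rm acc}={}&\frac{(3~{\rm fm\,s^{-2}})^2}{\rm Hz}\Bigl[1+\Bigl(\frac{0.4~{\rm mHz}}f\Bigr)^2\Bigr]\nn\\
&\times\Bigl[1+\Bigl(\frac f{8~{\rm mHz}}\Bigr)^4\Bigr],\\
N_o={}&\omega^2\frac{(15~{\rm pm})^2}{\rm Hz}\Bigl[1+\Bigl(\frac{2~{\rm mHz}}f\Bigr)^4\Bigr].
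\end{align}
At 0.1, 1 and 10~mHz they give $\omega\sqrt{N_{\rm acc}}=12.4,\ 3.23,\ 5.57$ and $\omega\sqrt{N_o}=2.37,\ 2.44,\ 59.3$, in units of ${\rm fm\,s^{-2}}/\sqrt{\rm Hz}$. For the cavity we use $\rho^2=Td_e^2\varphi_0^2/N_p$ with the requirement adopted in Ref.~\cite{Hall}, $\sqrt{N_p}=1.07\times10^{-13}[1+(2~{\rm mHz}/f)^4]^{1/2}/\sqrt{\rm Hz}$.

Material $a$ is the usual alloy of $73\%$ gold and $27\%$ platinum, with $Q_e=4.314\times10^{-3}$ and $Q_{\hat m}=0.08527$. Using mean atomic weights in Eqs.~\eqref{eq:Qm} and \eqref{eq:Qe}, the differences from this alloy are
\begin{equation}
\begin{array}{lcc}
&\Delta Q_e&\Delta Q_{\hat m}\\
{\rm W}&1.43\times10^{-4}&8.3\times10^{-5}\\
{\rm Cu}&1.61\times10^{-3}&1.89\times10^{-3}\\
{\rm Be}&3.60\times10^{-3}&9.91\times10^{-3}\\
\text{spacecraft~\cite{JT}}&2.7\times10^{-3}&4.8\times10^{-3}
\end{array}
\end{equation}

A lighter TM is noisier. For tungsten and copper we assume the size and force noise of the baseline TM, so that $N_b/N_{\rm acc}$ is the squared density ratio. Densities of 19.8, 19.3 and $8.96~{\rm g/cm^3}$ for the alloy, tungsten and copper give $N_b/N_{\rm acc}=1.05$ and $4.88$. Where acceleration noise dominates, the gravitational-wave noise amplitude then rises by $1.3\%$ for tungsten and by a factor of 1.7 for copper. For beryllium we set $N_b=N_{\rm acc}$, the assumption under which Eq.~\eqref{eq:beat} was derived. That row would need an improved TM.

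Table~\ref{tab} gives the results. We compare each new row with the best of the first three, which are the earlier methods with $\xi$ corrected. For $d_e$ at 0.1 and 1~mHz, tungsten gains factors of about 64 and 24, and copper gains about 430 and 170. The beryllium row lies below the uncorrected local projection in every column.

Without new hardware, the clock channel is the best probe of $d_e$ in the table below about 0.8~mHz. At 0.1~mHz it gains a factor of 23 over one cavity, or 13 over three independent cavities. Its gain over $A$ and $E$ there is about 1500.

For orientation, the MICROSCOPE result $|\eta_{\rm Ti,Pt}|\lesssim7\times10^{-15}$~\cite{MICROSCOPE} implies $|d_e|\lesssim4\times10^{-5}$, taking $2\times10^{-3}$ for both the Ti--Pt charge difference and the charge of the Earth. The copper threshold at 1~mHz is an order of magnitude below this value. The clock channel and the corrected local readouts do not reach it.

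\section{Discussions}\label{sec:disc}

Reference~\cite{JT} sorts signals by whether they carry a direction. For TM motion, this criterion can be made exact at leading order in the arm length. Consider any connected network, with arms $e=(r,s)$ of length $L_e$ and one TM at each end of each arm. Let $h_e$ be the signal in $w_{rs}+w_{sr}$, which is the rate at which the arm shortens. Let $N_e$ be the sum of the two TM noises and $N_o/2$. Appendix~\ref{app:net} shows that, for short arms,
\begin{equation}\label{eq:net}
\frac{\rho_{\rm TDI}^2}T\ \longrightarrow\ \sum_e\frac{|h_e|^2}{N_e}-\frac{\bigl|\sum_eL_eh_e/N_e\bigr|^2}{\sum_eL_e^2/N_e}.
\end{equation}
The limit vanishes if and only if $h_e\propto L_e$. This leaves three classes of motion.

\textbf{Class 1: Rigid motion.} Here $h_e=0$. Identical TMs in a uniform field belong to this class. Their single-link signal is directional, but it has no leading-order response for any geometry.

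\textbf{Class 2: Uniform dilation.} Here $h_e$ is a nonzero multiple of $L_e$. The motion cannot be distinguished from a common change of laser frequency. Seeing it requires a frequency reference, such as a cavity or a clock.

\textbf{Class 3: Change of shape.} All other motions survive at leading order. With two materials, $h_e=\Delta q\,\bm n_e\cdot\bm V$ on an arm with unlike ends, where $\bm n_e$ points from $a$ to $b$, and $h_e=0$ on the other arms. Equation~\eqref{eq:net} is then at most
\begin{equation}\label{eq:ceiling}
\frac{\Delta q^2\sum_e|\bm n_e\cdot\bm V|^2}{N_a+N_b+N_o/2},
\end{equation}
with the sum over all arms. Equality holds for all $\bm V$ if and only if every arm has unlike ends and
\begin{equation}\label{eq:closure}
\sum_eL_e\bm n_e=0 .
\end{equation}
For the cyclic order, Eq.~\eqref{eq:closure} just says that the triangle closes. Reversing one arm spoils it, so the two cyclic orders are the only ones that attain the bound, for every nondegenerate triangle. More generally, the bound is attained in any connected network with an even number of arms at each spacecraft, by orienting the arms along an Euler circuit.

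We close with the limits of the model. Our results are exact within Eqs.~\eqref{eq:eta}--\eqref{eq:beta}, \eqref{eq:w} and \eqref{eq:U}, and the optimality statements refer to the readouts in those equations. We have omitted orbital motion and the variation of the field across the detector. Arm rates of $10~{\rm m/s}$ and the phase $kL$ change the arm signals by fractions of order $3\times10^{-5}$ and $vu$ of $\bar q|\bm V|$. These are far below the contrasts $|\Delta q/\bar q|\ge0.03$ used for $d_e$. At 0.1~mHz they are not negligible for identical TMs or for the tungsten $d_g$ entry, so those entries, and gains relative to them, refer to the static model.

The thresholds in Table~\ref{tab} are not confidence limits. They leave out the random amplitude of the field and the Galactic foreground. The foreground affects $A$ and $E$ near 1~mHz, with one material or two. The clock row assumes that the flicker spectrum of Ref.~\cite{HB} holds down to 0.1~mHz. Finally, the largest gains require replacing three TMs, and we have not assessed the magnetic and surface properties of the replacement materials.

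\section{Conclusion}\label{sec:concl}

We have determined how much of the composition-dependent ULDM force an SGWD can measure. The local readout is limited by the force noise on the spacecraft, whatever linear controller is used, and falls almost four orders of magnitude short of its earlier projection at 1~mHz.

The lost sensitivity can be recovered in the standard TDI channels by placing two TM materials in cyclic order. Equation~\eqref{eq:main} gives the exact optimum for this arrangement. It has no $(\omega L)^2$ suppression, it is optimal for short arms in every triangle, and it exceeds the earlier single-channel projection for the same charges and noise. For the baseline hardware, the sum of the sideband readouts restores the clock signal and extends the reach in $d_e$ below a millihertz.

\appendix

\section{Bound on the local readouts}\label{app:local}

By Eq.~\eqref{eq:xi0}, $\xi_{rs}=\xi^\circ_{rs}-\bm n_{rs}\cdot\bm H_r$, and $\bm H_r$ is linear in the readouts. For a stable loop these equations can be solved at frequency $\omega$. The $\xi_{rs}$ and $\bm H_r$ are thus linear functions of the $\eta_{rs}$ and $\xi^\circ_{rs}$, neither of which depends on the controller. Every observable considered in Eq.~\eqref{eq:bound} therefore has the form
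\begin{equation}
F=F_\eta+\sum_{r\ne s}\lambda_{rs}\xi^\circ_{rs},
\end{equation}
where $F_\eta$ is a combination of the $\eta_{rs}$. Since $\xi^\circ$ contains no laser noise, $F_\eta$ must be free of it.

Put $\bm\Lambda_r=\sum_s\lambda_{rs}\bm n_{rs}$. The force noise contributes
\begin{equation}
\sigma_2^2=N_{\rm sc}\sum_r|\bm\Lambda_r|^2
\end{equation}
to the spectrum of $F$. Let $\sigma_1^2$ be the contribution of all other noises. By independence, the total is $\sigma_1^2+\sigma_2^2$.

The signal in the local part of $F$ is $h_\xi=(q-q_{\rm sc})\bm V_\parallel\cdot\sum_r\bm\Lambda_r$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:A1}
\sqrt T\,|h_\xi|\le\rho_{\rm sc}\,\sigma_2 .
\end{equation}

The two axes in a spacecraft subtend $60^\circ$, so $|\bm\Lambda_r|^2\ge\frac12\sum_s|\lambda_{rs}|^2$. The TM and readout noise in the local part thus has spectrum
\begin{equation}
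N_{\rm loc}\sum_{r\ne s}|\lambda_{rs}|^2\le\epsilon^2\sigma_2^2 .
\end{equation}
The noise of $F_\eta$ is the difference between the noise counted in $\sigma_1$ and this local noise. By the triangle inequality its amplitude is at most $\sigma_1+\epsilon\sigma_2$, whatever their correlation. The definition of $\rho_{\rm TDI}$ then bounds the signal $h_\eta$ of $F_\eta$:
\begin{equation}\label{eq:A2}
\sqrt T\,|h_\eta|\le\rho_{\rm TDI}(\sigma_1+\epsilon\sigma_2).
\end{equation}
Adding Eqs.~\eqref{eq:A1} and \eqref{eq:A2},
\begin{equation}
\rho\le\frac{\rho_{\rm TDI}\,\sigma_1+(\rho_{\rm sc}+\epsilon\rho_{\rm TDI})\,\sigma_2}{\sqrt{\sigma_1^2+\sigma_2^2}} .
\end{equation}
One more use of the Cauchy--Schwarz inequality gives Eq.~\eqref{eq:bound}.

The choice $F_\eta=0$ and $\bm\Lambda_r=\bm V_\parallel^*$ gives $\rho^2\ge\rho_{\rm sc}^2/(1+\epsilon^2)$. Thus $\rho_{\rm sc}$ is essentially attained.

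\section{Optimality of the cyclic order}

\subsection{Equal arms at finite frequency}\label{app:opt}

Write the six charges as $q_{rs}=\bar q+\delta q_{rs}$, with $|\delta q_{rs}|\le|\Delta q|/2$. Since $\rho_{\rm TDI}$ is a seminorm, it is at most $\rho_0+\rho_\delta$, where $\rho_\delta$ belongs to the signal of the $\delta q_{rs}$ alone.

Setting $\bm p=0$ in Eq.~\eqref{eq:opt} bounds $\rho_\delta$ by its value for noiseless lasers. With equal TM noise, $\mathcal P$ and $\mathcal M$ are then uncorrelated, and
\begin{align}
\frac{\rho_\delta^2}T\le\sum_j\biggl[&\frac{C^2|w_j^++w_j^-|^2}{2C^2N_{\rm acc}+N_o/2}\nn\\
&+\frac{S^2|w_j^+-w_j^-|^2}{2S^2N_{\rm acc}+N_o/2}\biggr].
\end{align}
For $t\le1$ we have $S^2\le C^2$, so the first weight is the larger. Moreover,
\begin{align}
|w_j^++w_j^-|^2+|w_j^+-w_j^-|^2&=2|w_j^+|^2+2|w_j^-|^2\nn\\
&\le\Delta q^2|V_j|^2 .
\end{align}
Using Eq.~\eqref{eq:sumV} and $C^{-2}=1+t^2$,
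\begin{equation}
\rho_\delta^2\le\frac{3T\Vp^2\Delta q^2/2}{2N_{\rm acc}+(1+t^2)N_o/2}.
\end{equation}
Since $t^4\le t^2$, the quantity $\mathcal D$ in Eq.~\eqref{eq:rhoD} is at most $1+t^2/3$ times this denominator. Hence $\rho_\delta^2\le(1+t^2/3)\rho_\Delta^2$, which proves Eq.~\eqref{eq:near}.

\subsection{Arbitrary networks with short arms}\label{app:net}

Equations~\eqref{eq:P} and \eqref{eq:M} hold on each arm, with $u=\omega L_e$. Scale all lengths by $\ell\to0$, keeping $\omega$, the TM velocities and the noise spectra fixed, with $N_o>0$. The signal in $(\mathcal P_e,\mathcal M_e)$ tends to $(h_e,0)$. The noise covariance tends to the positive diagonal matrix with entries $N_e$ and $N_o/2$.

For the laser variables we choose as a basis the constant vector divided by $\ell$, together with the vectors supported on single spacecraft other than the first. The image of the constant vector tends to
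\begin{equation}
(\mathcal P_e,\mathcal M_e)=(-i\omega L_e,\,0),
\end{equation}
and the images of the others tend to $(0,\,p_s-p_r)$. These limits are linearly independent, because in a connected network the differences $p_s-p_r$ all vanish only for constant $p$.

The minimum in Eq.~\eqref{eq:opt} is continuous at a matrix $\mathsf B$ of full column rank, so we may take the limit inside it. The $\mathcal M$ components then contribute zero, and
\begin{equation}
\frac{\rho_{\rm TDI}^2}T\ \longrightarrow\ \min_{\mu\in\mathbb C}\sum_e\frac{|h_e-\mu L_e|^2}{N_e}.
\end{equation}
Minimizing over $\mu$ gives Eq.~\eqref{eq:net}.

For two materials, the first sum in Eq.~\eqref{eq:net} equals Eq.~\eqref{eq:ceiling} for all $\bm V$ exactly when no arm has like ends. All $N_e$ are then equal. The subtracted term is then proportional to $|\bm V\cdot\sum_eL_e\bm n_e|^2$, which vanishes for all $\bm V$ exactly when Eq.~\eqref{eq:closure} holds.

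\end{document}
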